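\documentclass{amsart}
\usepackage{amssymb}

\title[Non-vanishing of $p$-adic multiple zeta values]
{Non-vanishing of $p$-adic multiple zeta values \\
--- cyclic indices and the pole of the $p$-adic zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Examples}
\newtheorem{q}[thm]{Question}

\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dep}{\operatorname{dp}}

\begin{document}

\begin{abstract}
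We show, for every prime $p$, that the non-zero $p$-adic multiple zeta
values have the same exponential rate of growth as the indices themselves.
In infinitely many weights $k$, at least $2^{k-8(\log_2k)^2}$ of these
values are irrational, and for as many indices the $p$-adic multiple
polylogarithm diverges at $1$.
If one $p$-adic zeta value is transcendental, as has recently been announced,
the same count holds for transcendental values.
We also treat indices with entries in a prescribed set, such as Hoffman's
indices with entries $2$ and $3$; there our count of non-zero values misses
the number of all indices only by a factor $(k\log k)^2$.
The proof compares two estimates for the rank of a matrix of $p$-adic zeta
values, one from the harmonic product and one from the pole of the
Kubota--Leopoldt function.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}\label{intro}

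This paper is concerned with how often a $p$-adic multiple zeta value
is different from zero.

An {\sf index} is a finite sequence $\kk=(k_1,\dots,k_r)$ of positive
integers. Its {\sf weight} is $\wt(\kk)=k_1+\dots+k_r$, its {\sf depth} is
$\dep(\kk)=r$, and it is {\sf admissible} if $k_r>1$.
There are $2^{k-2}$ admissible indices of weight $k\geqslant2$.
Each of them gives a real number
\[
\zeta(\kk)=\sum_{0<n_1<\dots<n_r}\frac1{n_1^{k_1}\cdots n_r^{k_r}},
\]
which is non-zero simply because it is positive.
Furusho \cite{F} attached to the same index a number $\zeta_p(\kk)\in\Q_p$
by means of Coleman integration. Positivity is not available for it,
and it does vanish at times: for instance $\zeta_p(2n)=0$.
Three problems are raised in \cite{F}:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item to decide whether a value is non-zero (Examples 2.19);
\item to decide whether it is irrational (Remark 2.20);
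\item to decide, when $k_r=1$, whether the limit defining it exists
(Note 2.21 and Remark 2.24).
\end{enumerate}

They are expected to be governed by the conjecture that every relation
among the $\zeta_p(\kk)$ is motivic (see \cite{Y}).
{\em We do not prove this conjecture, and our results are far weaker than
it.} They count the indices for which the three problems have the expected
generic answer. They do so in infinitely many weights rather than in all,
and they say nothing about a given index.

Most of the earlier work on these problems is about depth one.
There $\zeta_p(n)$ is a Kubota--Leopoldt $L$-value up to an Euler factor
\cite{Co}. For odd $n$ it is non-zero if $p$ is regular or if $p-1$ divides
$n-1$ (see \cite{F} Remark 2.20).
Calegari \cite{Ca} proved the irrationality of $\zeta_2(3)$ and $\zeta_3(3)$.
Sprang \cite{Sp} and Lai--Sprang \cite{LS} proved for every $p$ that
infinitely many $\zeta_p(n)$ are irrational.
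Very recently Davidson announced, as reported in the introduction of
\cite{As}, that $\zeta_p(3),\zeta_p(5),\dots$ are algebraically independent.
Results of this kind pass directly to a deeper index only if one has
an evaluation of its value in terms of single values,
and for a typical index none is expected.
For the related finite multiple zeta values, the existence of a non-zero
value of positive weight was shown by Matsusaka \cite{M}.

In \S\ref{review} we collect the facts on $p$-adic multiple zeta values
that we need. In \S\ref{results} we state our results.
For a set $E$ of positive integers, let $\lambda_E$ be the rate of growth of
the number of indices of weight $k$ with entries in $E$, and let $N_{p,E}(k)$
be the number of those whose (regularized) $p$-adic value is non-zero;
see Notation \ref{count}.

\medskip\noindent
{\bf Theorem \ref{main}.}
{\it
Suppose that $\gcd E=1$ and $E\ne\{1\}$. Then, for every prime $p$,
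\[
\sum_{k\geqslant1}k\,N_{p,E}(k)\,\lambda_E^{-k}=\infty .
\]
}

The theorem also has an effective form.
For $E=\{2,3\}$ it concerns Hoffman's indices, which give a basis of the
motivic multiple zeta values \cite{Br}. Let $d_k$ be their number in weight $k$.

\medskip\noindent
{\bf Corollary \ref{hoffman}.}
{\it
For every $p$ and infinitely many $k$, at least $d_k/(k\log k)^2$ of
Hoffman's indices of weight $k$ have $\zeta_p(\kk)\neq0$.
}

\medskip
For $E=\N$ we obtain the following statements on (b) and (c).

\medskip\noindent
{\bf Theorem \ref{field}.}
{\it
Let $F$ be a subfield of $\Q_p$ which does not contain all the $\zeta_p(n)$.
For infinitely many $k$, at least $2^{k-8(\log_2k)^2}$ admissible indices of
weight $k$ have $\zeta_p(\kk)\notin F$.
}

\medskip
One may take $F=\Q$ unconditionally. Davidson's announcement would allow
$F$ to be the field of algebraic elements of $\Q_p$.
None of our proofs uses that announcement.

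\medskip\noindent
{\bf Theorem \ref{diverge}.}
{\it
For every $p$ and infinitely many $k$, the $p$-adic multiple polylogarithm
diverges at $1$ for at least $2^{k-8(\log_2k)^2}$ indices of weight $k$.
}

\medskip
The proofs occupy \S\ref{proofs}.
In \S\ref{cyclic} we write an index around a circle and express the single
value of its weight through the values of its arcs.
In \S\ref{rank} we deduce that a certain matrix of single values has small
rank if enough long arcs have value zero. We also show that this matrix is
invertible when its diagonal is $p$-adically close to the pole of the
$p$-adic zeta function.
In \S\ref{random} we fill the circle at random and obtain
Theorem \ref{main}. The other statements are derived in \S\ref{rest}.

\section{Review of $p$-adic multiple zeta values}\label{review}

We recall the definition in \S\ref{def}, the harmonic product in
\S\ref{harm} and the values of depth one in \S\ref{single}.
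Throughout, $p$ is any prime, $v_p$ is the valuation with $v_p(p)=1$, and
$\N=\{1,2,\dots\}$. We allow the empty index, which has weight $0$, is
admissible and has value $1$.

\subsection{The limit at $1$}\label{def}
Fix a branch $\log$ of the $p$-adic logarithm.
The {\sf $p$-adic multiple polylogarithm} $Li_{\kk}(z)$ is the Coleman
function which equals
$\sum_{0<n_1<\dots<n_r}z^{n_r}n_1^{-k_1}\cdots n_r^{-k_r}$ for $|z|_p<1$.
It satisfies
\begin{equation}\label{ode}
(z-1)\frac{d}{dz}Li_{\kk,1}(z)=-Li_{\kk}(z).
\end{equation}
We write $\lim'$ for a limit taken along sequences which generate
finitely ramified extensions of $\Q_p$.

\begin{prop}[\cite{F} Proposition 2.11, Theorem 2.13 and its proof,
Theorems 2.18 and 2.25]\label{limit}
For $0<|z-1|_p<1$ one has a finite expansion
\[
Li_{\kk}(z)=\sum_i f_i(z-1)\log^i(z-1)
\]
with $f_i$ analytic on the open unit disk.
Put $P_{\kk}(T)=\sum_if_i(0)T^i$.
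Then $\lim'_{z\to1}Li_{\kk}(z)$ converges if and only if $P_{\kk}$ is
constant, and the limit is this constant.
It converges for every admissible $\kk$, to an element $\zeta_p(\kk)$ of
$\Q_p$ which is independent of the branch.
\end{prop}

\subsection{The harmonic product}\label{harm}
Let $t_1,t_2,\dots$ be commuting variables and put
\[
M_{\kk}=\sum_{0<n_1<\dots<n_r}t_{n_1}^{k_1}\cdots t_{n_r}^{k_r}.
\]
These series are linearly independent, and their $\Q$-span $\mathcal H$ is a
ring. Those with $\kk$ admissible span a subring $\mathcal H^0$, and
$\mathcal H$ is the polynomial ring over $\mathcal H^0$ in $M_{(1)}$
\cite{H}. The only product that we need explicitly is
\begin{equation}\label{onefactor}
M_{(s)}M_{\kk}
=\sum_{i=0}^{r}M_{(k_1,\dots,k_i,s,k_{i+1},\dots,k_r)}
+\sum_{i=1}^{r}M_{(k_1,\dots,k_i+s,\dots,k_r)} .
\end{equation}

\begin{thm}[Besser--Furusho \cite{BF}]\label{stuffle}
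The linear map $\mathcal H^0\to\Q_p$ with $M_{\kk}\mapsto\zeta_p(\kk)$ is a
ring homomorphism.
\end{thm}

\begin{defn}\label{regularized}
Extend this homomorphism to $\mathcal H$ by $M_{(1)}\mapsto0$.
The image of $M_{\kk}$ is the {\sf regularized value} $\zeta_p^*(\kk)$.
It is defined for all indices and equals $\zeta_p(\kk)$ for admissible ones.
\end{defn}

\subsection{Depth one}\label{single}
Coleman's formula (\cite{Co}; see \cite{F} Examples 2.19) reads
\begin{equation}\label{coleman}
\zeta_p(n)=\frac{p^n}{p^n-1}L_p(n,\omega^{1-n})\qquad(n\geqslant2),
\end{equation}
with $L_p$ the Kubota--Leopoldt function and $\omega$ the Teichm\"uller
character. The pole of $L_p(s,1)$ at $s=1$ shows itself as follows.

\begin{lem}\label{pole}
For $n\geqslant2$ we have
$v_p\bigl(p^{-n}\zeta_p(n)\bigr)\geqslant-1-v_p(n-1)$.
Equality holds if $2(p-1)$ divides $n-1$.
\end{lem}

\begin{proof}
For even $n$ the value is $0$. Let $n$ be odd.
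Choose integers $j_\nu\to+\infty$ with
$j_\nu\equiv1-n\bmod 2(p-1)p^\nu$; they are even.
By continuity and the interpolation formula (\cite{W} Theorem 5.11),
\[
L_p(n,\omega^{1-n})
=-\lim_{\nu\to\infty}(1-p^{j_\nu-1})\frac{B_{j_\nu}}{j_\nu}.
\]
For large $\nu$ we have $v_p(j_\nu)=v_p(n-1)$.
By the von Staudt--Clausen theorem $v_p(B_{j_\nu})\geqslant-1$,
with equality if $p-1$ divides $j_\nu$. Now use \eqref{coleman}.
\end{proof}

\section{Main results}\label{results}

We state the non-vanishing theorem in \S\ref{nonvan} and its consequences
for admissible indices in \S\ref{conseq}. All proofs are in \S\ref{proofs}.

\subsection{Non-vanishing}\label{nonvan}

\begin{nota}\label{count}
Let $E\subset\N$ satisfy $\gcd E=1$ and $E\ne\{1\}$.
Let $I_E(k)$ be the set of indices of weight $k$ with all entries in $E$, and
put
\[
N_{p,E}(k)=\#\{\kk\in I_E(k)\mid\zeta_p^*(\kk)\ne0\}.
\]
As $E$ has at least two elements, there is a unique $\lambda_E\in(1,2]$ with
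$\sum_{e\in E}\lambda_E^{-e}=1$.
\end{nota}

We have $\#I_E(k)=\sum_{e\in E}\#I_E(k-e)$ for $k\geqslant1$. Induction gives
\begin{equation}\label{upper}
\#I_E(k)\leqslant\lambda_E^k\qquad(k\geqslant0).
\end{equation}
By the renewal theorem \cite{EFP}, $\#I_E(k)\lambda_E^{-k}$ tends to
$(\sum_{e\in E}e\lambda_E^{-e})^{-1}>0$.
So there are $\gamma>0$ and $m_0\geqslant11$, depending only on $E$, with
\begin{equation}\label{lower}
\#I_E(k)\geqslant\gamma\lambda_E^k\qquad(k\geqslant m_0).
\end{equation}
Thus $N_{p,E}(k)\lambda_E^{-k}$ is, within a constant factor, the proportion
of non-zero values in weight $k$.

\begin{thm}\label{main}
Let $E$ be as in Notation \ref{count} and let $p$ be a prime.
\begin{enumerate}
\item The series $\sum_k k\,N_{p,E}(k)\,\lambda_E^{-k}$ diverges.
In particular
\[
N_{p,E}(k)\geqslant\frac{\lambda_E^k}{(k\log k)^2}
\quad\text{for infinitely many $k$.}
\]
\item There is a constant $c>0$, depending only on $E$, such that for every
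integer $m\geqslant m_0$ some weight $k$ with $m<k\leqslant4p^2m^2$ satisfies
$N_{p,E}(k)\geqslant c\,\lambda_E^k\,k^{-6}$.
\end{enumerate}
\end{thm}

If $1\notin E$, no regularization is involved. The case $E=\{2,3\}$, for which
$\lambda_E=1.3247\dots$ and $\#I_E(k)=d_k$, gives the following by
\eqref{upper}.

\begin{cor}\label{hoffman}
For every prime $p$ and infinitely many $k$, at least $d_k/(k\log k)^2$
indices $\kk$ of weight $k$ with entries in $\{2,3\}$ have
$\zeta_p(\kk)\ne0$.
\end{cor}

\begin{rem}
The dimension of the $\Q$-span of the values of weight $k$ is at most
$d_{k-3}$, and equality is conjectured \cite{Y}.
Hoffman's indices span this space by \cite{Br}.
So the conjecture requires a positive proportion of them to have non-zero
values. Corollary \ref{hoffman} confirms this consequence, in infinitely many
weights, up to the factor $(k\log k)^2$.
It gives no lower bound for the dimension.
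\end{rem}

\subsection{Irrationality and divergence}\label{conseq}

\begin{thm}\label{field}
Let $F$ be a subfield of $\Q_p$ and suppose that $\zeta_p(s)\notin F$ for some
$s\geqslant2$. For every sufficiently large $m$ there is a weight $k$ with
$m<k\leqslant4p^2m^2+s$ in which at least $2^{k-8(\log_2k)^2}$ admissible
indices $\kk$ have $\zeta_p(\kk)\notin F$.
\end{thm}

\begin{eg}
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For every $p$ some $\zeta_p(s)$ is irrational (\cite{Sp}, \cite{LS}).
So the theorem applies to $F=\Q$ and counts irrational values.
\item Suppose that some $\zeta_p(s)$ is transcendental.
Then the theorem applies to the algebraic closure of $\Q$ in $\Q_p$ and
counts transcendental values.
\item Suppose that $\zeta_p(3),\zeta_p(5),\dots$ are algebraically
independent, as announced by Davidson.
Then the theorem applies to every $F$ of finite transcendence degree.
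\end{enumerate}
\end{eg}

\begin{thm}\label{diverge}
For every prime $p$ and every sufficiently large $m$ there is a weight $k$
with $m<k\leqslant4p^2m^2+1$ in which $\lim'_{z\to1}Li_{\kk}(z)$ diverges for
at least $2^{k-8(\log_2k)^2}$ indices $\kk$.
\end{thm}

The base $2$ in these two theorems is clearly best possible.
Our method does not reach the following.

\begin{q}
For fixed $p$, does the proportion of admissible indices of weight $k$ with
$\zeta_p(\kk)\neq0$ tend to $1$ as $k\to\infty$?
\end{q}

\section{Cyclic indices}\label{proofs}

In this section we prove the results of \S\ref{results}.
Theorem \ref{main} uses nothing about $p$-adic multiple zeta values beyond
Theorem \ref{stuffle} and Lemma \ref{pole}.

\subsection{The cyclic formula}\label{cyclic}

\begin{defn}\label{arcs}
A {\sf cyclic index} of depth $r\geqslant1$ is a family
$K=(k_g)_{g\in\Z/r\Z}$ of positive integers. Its weight is $\sum_gk_g$.
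We picture the entries on a circle and call the place between $k_g$ and
$k_{g+1}$ the {\sf gap} $g$.
For a gap $g$ and $1\leqslant l\leqslant r$, the index
$(k_{g+1},\dots,k_{g+l})$ is the {\sf arc} of $K$ from $g$ to $g+l$.
Its {\sf inner gaps} are $g+1,\dots,g+l-1$.
A non-empty set $C$ of gaps cuts $K$ into $\#C$ arcs, which we call the
{\sf arcs of $C$}. For a non-empty index $\ba$ we put
\[
Z(\ba)=(-1)^{\dep(\ba)-1}\zeta_p^*(\ba).
\]
\end{defn}

\begin{prop}[Cyclic Formula]\label{formula}
For every cyclic index $K$ of weight $n\geqslant2$,
\begin{equation}\label{cycform}
\zeta_p(n)=\sum_{C\neq\emptyset}\ \prod_{\ba:\text{ arc of }C}Z(\ba).
\end{equation}
\end{prop}

\begin{proof}
Write $[\,\cdot\,]$ for $1$ or $0$ according as the condition in the bracket
holds or not. Let $(n_g)$ run over all families of positive integers indexed
by $\Z/r\Z$. For a non-empty set $C$ of gaps,
\[
\prod_{\ba:\text{ arc of }C}(-1)^{\dep(\ba)-1}M_{\ba}
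=\sum_{(n_g)}\ \prod_gt_{n_g}^{k_g}\prod_{g\notin C}\bigl(-[n_g<n_{g+1}]\bigr).
\]
For $C=\emptyset$ the right hand side is $0$, because a sequence cannot
increase strictly all the way round the circle. So the sum over $C\ne\emptyset$
is
\[
\sum_{(n_g)}\ \prod_gt_{n_g}^{k_g}\prod_{g}\bigl(1-[n_g<n_{g+1}]\bigr).
\]
A family contributes only if $n_g\geqslant n_{g+1}$ for all $g$, that is, only
if it is constant. The sum is therefore $M_{(n)}$.
Apply the homomorphism of Definition \ref{regularized}.
\end{proof}

\begin{rem}
In depth two the formula is
$\zeta_p(a+b)=\zeta_p^*(a)\zeta_p^*(b)-\zeta_p^*(a,b)-\zeta_p^*(b,a)$.
In general it is a standard inclusion--exclusion on descents, and we claim no
novelty for it.
It should be compared with the cyclic sum formula of Ohno--Wakabayashi
\cite{OW}, which also attaches a single zeta value to a cyclic index.
That formula is linear, but it is about zeta-star values.
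Formula \eqref{cycform} is not linear. It does not by itself exclude that only
short arcs have non-zero values.
\end{rem}

\subsection{Two estimates for a rank}\label{rank}

Let $U,X,V,Y$ be non-empty indices and let $K=(UXVY)$ be the cyclic index
obtained by writing them in turn around a circle.
The {\sf gaps of $U$} are the $\dep(U)+1$ gaps of $K$ next to an entry of $U$,
ordered from the beginning of $U$ to its end.
We say that an arc of $K$ {\sf bridges} $U$ if every gap of $U$ is an inner gap
of that arc. Such an arc has weight greater than $\wt(U)$.
We use the same terms for $V$. No gap belongs to both $U$ and $V$.

The next lemma is a cyclic version of a familiar bound, by which the width of
a branching program limits the rank of its coefficient matrix (cf.\ \cite{N}).

\begin{lem}\label{small}
Let $U,V,X_1,\dots,X_R,Y_1,\dots,Y_R$ be non-empty indices and put
$K_{ij}=(UX_iVY_j)$. Suppose that, for all $i$ and $j$, $\zeta_p^*$ vanishes on
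every arc of $K_{ij}$ which bridges $U$ or $V$. Then
\[
\operatorname{rank}\bigl(\zeta_p(\wt K_{ij})\bigr)_{1\leqslant i,j\leqslant R}
\leqslant(\dep(U)+1)(\dep(V)+1).
\]
\end{lem}

\begin{proof}
Apply \eqref{cycform} to $K_{ij}$.
If $C$ contains no gap of $U$, then one of its arcs bridges $U$, and its term
is $0$. The same holds for $V$.
Sort the remaining sets $C$ by the first gap $\alpha$ of $U$ and the first gap
$\beta$ of $V$ which lie in $C$.

Fix $\alpha$ and $\beta$. They cut $K_{ij}$ into two parts.
The part from $\alpha$ to $\beta$ consists of a final piece of $U$, of $X_i$
and of an initial piece of $V$. The part from $\beta$ to $\alpha$ consists of
the rest of $V$, of $Y_j$ and of the rest of $U$.
To give $C$ is to give a subdivision of the first part which uses no gap of
$V$ before $\beta$, and a subdivision of the second part which uses no gap of
$U$ before $\alpha$. These two choices are independent.

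Let $A_{\alpha\beta}(i)$ and $B_{\alpha\beta}(j)$ be the sums of $\prod Z(\ba)$
over the subdivisions of the first and of the second kind. Then
\[
\zeta_p(\wt K_{ij})=\sum_{\alpha,\beta}A_{\alpha\beta}(i)\,B_{\alpha\beta}(j).
\]
This is a sum of $(\dep(U)+1)(\dep(V)+1)$ matrices of rank at most one.
\end{proof}

\begin{lem}\label{large}
Let $a\geqslant1$, $R\leqslant p^a$ and $n_0=1+2(p-1)p^a$. Then the matrix
$\bigl(\zeta_p(n_0+i-j)\bigr)_{1\leqslant i,j\leqslant R}$ is invertible.
\end{lem}

\begin{proof}
Put $u_n=p^{-n}\zeta_p(n)$.
After multiplying rows and columns by powers of $p$, we may consider the matrix
$(u_{n_0+i-j})$ instead.
By the case of equality in Lemma \ref{pole}, $v_p(u_{n_0})\leqslant-1-a$.
If $0<|h|<R$, then $v_p(n_0+h-1)=v_p(h)\leqslant a-1$, and the same lemma gives
$v_p(u_{n_0+h})\geqslant-a$.
Hence $(u_{n_0+i-j}/u_{n_0})$ has entries in $\Z_p$ and is congruent to the
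identity matrix modulo $p$.
\end{proof}

\begin{rem}
The harmonic product alone could not imply Theorem \ref{main}.
The truncated sums over $0<n_1<\dots<n_r\leqslant N$ obey it too, and they vanish
for all indices of depth greater than $N$.
For them the matrix of Lemma \ref{large} has rank at most $N$.
\end{rem}

\subsection{Random cyclic indices}\label{random}

Fix $E$ and $p$. Put $\lambda=\lambda_E$ and
$\theta_k=N_{p,E}(k)\lambda^{-k}$. Let $\gamma$ and $m_0$ be as in
\eqref{lower}.

\begin{prop}\label{key}
Let $m'\geqslant m\geqslant m_0$ be integers.
Put $R=(m+1)^2+1$ and $T=2p^2(8m'+R)$. Then
\begin{equation}\label{keyineq}
\sum_{m<k\leqslant m'}k\,\theta_k+R^2\sum_{m'<k\leqslant T}k\,\theta_k
\geqslant\frac{\gamma^8}{2}.
\end{equation}
\end{prop}

\begin{proof}
{\it The construction.}
Let $a$ be the least integer with $p^a\geqslant8m'+R$, and put
$n_0=1+2(p-1)p^a$. Then $n_0+R\leqslant2p^{a+1}\leqslant T$.
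Choose the following indices independently, each uniformly at random among the
indices with entries in $E$ of the stated weight
($1\leqslant i,j\leqslant R$):
\[
\begin{array}{c|c|c|c|c}
\text{index}&U,\ V&X',\ X'',\ Y',\ Y''&X_i^\circ&Y_j^\circ\\ \hline
\text{weight}&m&m'&m'+i&n_0-2m-5m'-j
\end{array}
\]
All these weights are at least $m$, so \eqref{lower} applies to each of them.
Form the concatenations $X_i=X'X_i^\circ X''$ and $Y_j=Y'Y_j^\circ Y''$, and put
$K_{ij}=(UX_iVY_j)$. Then $\wt K_{ij}=n_0+i-j\leqslant T$.

By Lemma \ref{large} the matrix $(\zeta_p(\wt K_{ij}))$ has rank $R$, and
$R>(m+1)^2\geqslant(\dep(U)+1)(\dep(V)+1)$.
So the hypothesis of Lemma \ref{small} fails for {\em every} outcome.
Let $\mathcal E_{ijk}$ be the event that some arc $\ba$ of $K_{ij}$ with
$\wt(\ba)=k$ and $\zeta_p^*(\ba)\ne0$ bridges $U$ or $V$.
We have shown that
\begin{equation}\label{certain}
\operatorname{Prob}\Bigl(\bigcup_{i,j}\ \bigcup_{m<k\leqslant T}
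\mathcal E_{ijk}\Bigr)=1 .
\end{equation}

{\it The probability of one event.}
Fix $i$ and $j$, put $n=\wt K_{ij}$, and let $k\leqslant n$.
The cyclic index $K_{ij}$ is made of eight pieces whose weights are prescribed
and add up to $n$. By \eqref{lower} there are at least $\gamma^8\lambda^n$
possible $8$-tuples of pieces, and they are equally likely.

Fix $\ba\in I_E(k)$ and an integer $t$ with $0<t<k$.
Consider the $8$-tuples for which $\ba$ occurs as an arc bridging $U$, with
the portion of $\ba$ before $U$ of weight $t$.
Such a tuple is determined by the part of the circle outside $\ba$.
Indeed, this part and $\ba$ give the whole circle, $t$ gives the place where $U$
begins, and the prescribed weights give the eight pieces.
The outside part belongs to $I_E(n-k)$, so by \eqref{upper} there are at most
$\lambda^{n-k}$ such tuples. The same count holds for $V$.

Summing over $t$ and over the $N_{p,E}(k)$ possible indices $\ba$, we get
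\begin{equation}\label{oneevent}
\operatorname{Prob}(\mathcal E_{ijk})\leqslant2\gamma^{-8}\,k\,\theta_k .
\end{equation}
For $k>n$ the event is empty, and \eqref{oneevent} holds trivially.

{\it Short arcs.}
An arc of weight at most $m'$ which bridges $U$ lies inside $Y''UX'$, and one
which bridges $V$ lies inside $X''VY'$.
So for $k\leqslant m'$ the event $\mathcal E_{ijk}$ does not depend on $(i,j)$.
Thus \eqref{certain} contains one event for each $k\leqslant m'$ and at most
$R^2$ events for each $k>m'$.
Adding the bounds \eqref{oneevent} gives \eqref{keyineq}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
(1) Suppose that $\sum k\theta_k$ converges.
Choose $m\geqslant m_0$ with $\sum_{k>m}k\theta_k<\gamma^8/4$. This fixes $R$.
Then choose $m'\geqslant m$ with $R^2\sum_{k>m'}k\theta_k<\gamma^8/4$.
These two inequalities contradict \eqref{keyineq}.
The second assertion follows because $\sum1/(k\log^2k)$ converges.

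(2) Take $m'=m$. As $m\geqslant11$, we have
$8m+R=m^2+10m+2\leqslant2m^2$. Hence $T\leqslant4p^2m^2$ and $R^2\leqslant4m^4$,
and \eqref{keyineq} gives
\[
\sum_{m<k\leqslant4p^2m^2}k\,\theta_k\geqslant\frac{\gamma^8}{8m^4}.
\]
Since $\sum_{k>m}k^{-5}\leqslant1/(4m^4)$, some $k$ in this range has
$\theta_k\geqslant\frac12\gamma^8k^{-6}$.
\qed

\subsection{Proofs of the remaining results}\label{rest}

We first remove the regularization.

\begin{lem}\label{admissible}
For every sufficiently large $m$ there is a weight $k$ with
$m<k\leqslant4p^2m^2$ in which at least $2^{k-7L^2-9L}$ admissible indices have
$\zeta_p(\kk)\ne0$. Here $L=\log_2k$.
\end{lem}

\begin{proof}
Apply Theorem \ref{main}(2) to $E=\N$, for which $\lambda_E=2$.
If $m$ is large, we get a weight $k$ in the stated range with
$N_{p,\N}(k)\geqslant2\cdot2^kk^{-7}$.
Put $J=\lceil7L\rceil$; we may assume that $J\leqslant k-2$.
Exactly $2^{k-J-2}$ indices of weight $k$ end with more than $J$ entries $1$, and
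$2^{k-J-2}\leqslant2^kk^{-7}$.
Let $S$ be the set of indices of weight $k$ which have $\zeta_p^*(\kk)\neq0$ and
end with at most $J$ entries $1$. Then $\#S\geqslant2^kk^{-7}$.

Let $\kk\in S$ be non-admissible. Write $\kk=(\bl,1,\dots,1)$ with $\bl$
admissible and non-empty, followed by $j\geqslant1$ entries $1$.
Let $\kk^-$ be $\kk$ without its last entry.
Expand $M_{(1)}M_{\kk^-}$ by \eqref{onefactor}. We obtain $jM_{\kk}$ and further
terms, each of which ends with fewer than $j$ entries $1$.
The regularized value of the product is $0$, and $j\zeta_p^*(\kk)\ne0$.
So one of the further terms belongs to $S$. Choose one and call it $f(\kk)$.

We recover $\kk$ from $f(\kk)$ by lowering a suitable entry by $1$, deleting it if
it becomes $0$, and appending an entry $1$.
So every fibre of $f$ has at most $k$ elements.
From any element of $S$ we reach an admissible element of $S$ by applying $f$ at
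most $J$ times. Each admissible element is reached from at most
$1+k+\dots+k^J\leqslant k^{J+1}$ elements.
The number of admissible elements of $S$ is therefore at least
$2^kk^{-J-8}\geqslant2^{k-7L^2-9L}$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{field}.}
Take $k$ as in Lemma \ref{admissible}. Let $S^0$ be the set of admissible
indices of weight $k$ with non-zero value.
If at least half of them have values outside $F$, put $k'=k$.

Otherwise put $k'=k+s$. For at least half of the $\kk\in S^0$ we then have
$\zeta_p(\kk)\in F^\times$, and hence $\zeta_p(s)\zeta_p(\kk)\notin F$.
All indices on the right of \eqref{onefactor} are admissible, since $s\geqslant2$.
By Theorem \ref{stuffle} one of them has its value outside $F$.
A given index of weight $k+s$ arises in this way from at most $k+s$ indices
$\kk$, because $\kk$ is obtained from it by lowering one entry by $s$ and deleting
that entry if it becomes $0$.

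In both cases the number of admissible indices of weight $k'$ with value
outside $F$ is at least
\[
\frac{\#S^0}{2(k+s)}\geqslant\frac{2^{k-7L^2-9L}}{2(k+s)} .
\]
For large $m$ this is at least $2^{k+s-8L^2}$, and hence at least
$2^{k'-8(\log_2k')^2}$.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{diverge}.}
Insert the expansions of Proposition \ref{limit} into \eqref{ode} and compare the
terms which are not divisible by $z-1$. This gives
\[
\frac{d}{dT}P_{\kk,1}(T)=-P_{\kk}(T).
\]
For admissible $\kk$ the right hand side is the constant $-\zeta_p(\kk)$.
So $\lim'_{z\to1}Li_{\kk,1}(z)$ diverges exactly when $\zeta_p(\kk)\neq0$.
(The case $\kk=(3)$ is \cite{F} Examples 2.23(b).)
With $k$ as in Lemma \ref{admissible}, we get at least $2^{k-7L^2-9L}$ indices of
weight $k+1$ for which the limit diverges.
For large $m$ this is at least $2^{k+1-8(\log_2(k+1))^2}$.
\qed

\end{document}
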